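\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[all]{xy}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\PsiI}{\Psi^{\mathrm{I}}}

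\begin{document}

\title[Twisted cubics in $V_5$ via pairs of polynomials]{Kontsevich's compactification of twisted cubics in $V_5$ via pairs of polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V_5$ be the quintic del Pezzo $3$-fold. Chung proved that two weighted blow-ups resolve the birational map from the Simpson compactification of twisted cubics in $V_5$ to the Kontsevich compactification. We give a short, direct proof. The Simpson compactification is covered by charts parameterizing pairs $(f,g)$ of polynomials in one variable, with $f$ a monic cubic and $\deg g\leq 2$. The two centers are the loci where $f$ and $g$ have a common triple or double root, and the weights come from rescaling the variable.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Compactified moduli spaces of twisted cubics}
Let $V_5=\Gr(2,5)\cap\PP^6$ be the smooth del Pezzo $3$-fold of degree five, and let $R$ be the variety of smooth rational cubic curves in it. We regard $R$ as a subset of two projective moduli spaces.
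\begin{itemize}
\item \emph{Kontsevich space}: the coarse moduli space $\cM$ of stable maps to $V_5$ of genus $0$ and degree $3$ (\cite{FP97}). A curve $C$ gives the inclusion $C\hookrightarrow V_5$.
\item \emph{Simpson space}: the moduli space $\cS$ of stable sheaves on $V_5$ with Hilbert polynomial $3k+1$ (\cite{HL10}). A curve $C$ gives the sheaf $\cO_C$.
\end{itemize}
The reduced closures of $R$ are the \emph{Kontsevich compactification} $\bM=\bM(V_5,3)$ and the \emph{Simpson compactification} $\bS=\bS(V_5,3)$. The identity of $R$ defines a birational map
\[
\PsiI:\bS\dashrightarrow\bM .
\]

For a projective space, Chung and Kiem \cite{CK11} passed from the Kontsevich to the Simpson compactification by three blow-ups and three blow-downs, using elementary modifications of sheaves and variation of GIT quotients. Chung, Hong and Kiem \cite{CHK12} extended this to a class of varieties that includes the Grassmannians but not $V_5$. The case of $V_5$ was treated by Chung \cite{Chu19}. His proof restricts the blow-downs of \cite{CHK12} for $\Gr(2,5)$ to $\bS$ and compares the normal spaces of their centers by deformation theory.

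\subsection{Results}
Let $\bar\Theta_1\subset\bS$ be the locus of the sheaves $\cO_C$, where $C$ is a triple line on a quadric cone. Let $\bar\Theta_2\subset\bS$ be the closure of the locus of sheaves whose support is a pair of lines. (The multiplicities $1$ and $2$ order the pair.) We give a new proof of the main theorem of \cite{Chu19}, with the same centers and weights.

\begin{theorem}[{\cite[Theorem 1.2]{Chu19}}]\label{mainthm}
\leavevmode
\begin{enumerate}
\item The undefined locus of $\PsiI$ is $\bar\Theta_2$.
\item There are a weighted blow-up $\bM_4\to\bS$ along $\bar\Theta_1$, with weights $(1,2,2,3,3)$, and a weighted blow-up $\bM_3\to\bM_4$ along the strict transform of $\bar\Theta_2$, with weights $(1,2,2)$, such that $\PsiI$ extends to a birational morphism $\widetilde\Psi^{\mathrm I}:\bM_3\to\bM$.
\item The variety $\bM_3$ has at worst finite (in fact cyclic) quotient singularities.
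\end{enumerate}
\end{theorem}
\[
\xymatrix{\bM_3\ar[r]\ar[drr]_{\widetilde\Psi^{\mathrm I}}&\bM_4\ar[r]&\bS\ar@{-->}[d]^{\PsiI}\\ &&\bM}
\]

The proof rests on one computation, made by hand in Lemma \ref{chart}. A point of $\bS$ is a line $\ell\subset\PP^4$, and a general cubic is the image of $\ell$ under a fixed rational map $\phi:\PP^4\dashrightarrow V_5$. On an affine chart whose $\SL_2$-translates cover $\bS$, the base ideal of $\phi|_\ell$ is generated by
\begin{equation}\label{fg}
f=\tau^3+a_2\tau+a_3,\qquad g=b_1\tau^2+b_2\tau+b_3,\qquad \tau=t-c.
\end{equation}
Here $t$ is a coordinate on $\ell$, and $c,a_2,a_3,b_1,b_2,b_3$ are \emph{coordinates on the chart}. Giving $a_i$ and $b_i$ weight $i$ defines the first blow-up, and the substitution $\tau=\epsilon s$ then removes the triple base points. The same step removes the double base points. Simple base points need no change of the base. The comparison theorems of \cite{CK11,CHK12}, deformation theory and computer algebra are not used, nor is any statement of \cite{Chu19}.

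Several ingredients have earlier sources. The description of cubics in $V_5$ by lines in $\PP^4$ is found in Sanna's thesis \cite[Proposition 2.46 and Remark 2.47]{San14}, which also studies $\phi$; see also \cite{CHL18}. We reprove the part that we need. An affine chart centered at a triple line is used in \cite[Section 3.1]{Chu19}. The idea of passing from tuples of polynomials to stable maps by blowing up in decreasing order of the multiplicity of base points comes from work on maps to projective space by Musta\c{t}\u{a} and Musta\c{t}\u{a} \cite{MM07} and by Kiem and Moon \cite{KM10}. Lemma \ref{unique} is a simple case of the use of derivatives to define canonical weighted centers, as in \cite{ATW24}. Our contribution is the normal form \eqref{fg}, which makes these ideas directly applicable to $\bS$.

\subsection{Contents of the paper}
Section \ref{sec:2} gives the equations of $V_5$ and two local lemmas. In Section \ref{sec:3} we derive \eqref{fg} and identify $\bS$, $\bar\Theta_1$ and $\bar\Theta_2$. In Section \ref{sec:4} we construct the blow-ups and prove Theorem \ref{mainthm}.

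\begin{notation}
We work over $\CC$. The words \emph{locally} and \emph{near} refer to the \'etale topology. A \emph{family of nodal curves} is a flat projective family of connected curves of arithmetic genus $0$ with at worst nodes. We write $\mu_d$ for the group of $d$-th roots of unity.
\end{notation}

\section{Preliminaries}\label{sec:2}

\subsection{Equations of $V_5$}
Let $V=\Sym^4\CC^2$, and let $G=\Gr(2,V)$ be the variety of lines in $\PP^4=\PP(V)$. We use the standard model (\cite[Section 7.1]{CS16})
\[
V_5=G\cap\PP(\Sym^6\CC^2),\qquad \wedge^2V=\Sym^6\CC^2\oplus\Sym^2\CC^2,
\]
on which $\SL_2$ acts. Choose a basis $e_0,\dots,e_4$ of $V$ in which the fourth powers form the curve $(1:\sigma:\sigma^2:\sigma^3:\sigma^4)$. The tangent lines to this curve span the summand $\Sym^6\CC^2$, and their Pl\"ucker coordinates are $p_{ij}=(j-i)\sigma^{i+j-1}$. So $V_5$ is defined in $G$ by
\begin{equation}\label{V5}
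p_{03}=3p_{12},\qquad p_{04}=2p_{13},\qquad p_{14}=3p_{23}.
\end{equation}
Let $\ell_0$ be the line spanned by $e_0$ and $e_1$, and let $B=\{p_{01}\neq0\}\subset G$.

\begin{lemma}\label{borel}
Every non-empty closed $\SL_2$-invariant subset of $G$ contains $\ell_0$. In particular, the translates of $B$ cover $G$.
\end{lemma}
\begin{proof}
The Borel subgroup fixing $[e_0]$ has a fixed point in the subset, by Borel's fixed point theorem. Its unipotent radical acts on $V$ with a single Jordan block, so $\ell_0$ is its only fixed line.
\end{proof}

\subsection{Weighted blow-ups}\label{sec:wb}
Let $\Theta$ be a smooth closed subvariety of the smooth locus of a normal variety $N$. A \emph{weighting} along $\Theta$ with weights $(d_1,\dots,d_r)$ is a sequence of ideal sheaves $J_n$, trivial off $\Theta$, of the following local form. There is a part $x_1,\dots,x_r$ of a coordinate system, cutting out $\Theta$, such that $J_n$ is generated by the monomials of weight at least $n$, where $x_i$ has weight $d_i$.

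The \emph{weighted blow-up} is the normal variety $\mathrm{Proj}\bigoplus_{n\geq0}J_n$. Locally over $N$, it is covered by the quotients $T_j/\mu_{d_j}$ of the smooth \emph{charts} $T_j$ given by
\begin{equation}\label{wchart}
x_i=\epsilon^{d_i}\hat x_i\quad(1\leq i\leq r),\qquad \hat x_j=1,
\end{equation}
the other coordinates being unchanged. Here $\zeta\in\mu_{d_j}$ multiplies $\epsilon$ by $\zeta^{-1}$ and $\hat x_i$ by $\zeta^{d_i}$. The map $T_j\to N$ is \'etale where $\epsilon\neq0$.

Locally defined weightings glue if they agree on overlaps. It is enough to check this along a dense open subset of $\Theta$. Indeed, $\cO/J_n$ is filtered by locally free $\cO_\Theta$-modules, so it has no embedded points.

Our weightings come from ideals on families of curves.

\begin{definition}\label{standard}
Let $T$ be a smooth variety, $\cC\to T$ a smooth morphism of relative dimension one, and $q\in\cC$ a point over $o\in T$. A \emph{standard form of order $m\geq2$} for an ideal sheaf $\cI$ at $q$ is a local presentation
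\[
\cI=\Bigl(\tau^m+\sum_{i=2}^m a_i\tau^{m-i},\ \sum_{i=1}^m b_i\tau^{m-i}\Bigr),
\]
where $\tau$ is a relative coordinate vanishing at $q$, and the $a_i,b_i$ are part of a coordinate system on $T$ centered at $o$. It defines a weighting near $o$, in which $a_i$ and $b_i$ have weight $i$.
\end{definition}

\begin{lemma}\label{unique}
Two standard forms of order $m$ for $\cI$ at $q$ define the same weighting near $o$.
\end{lemma}
\begin{proof}
Let $J_n$ be the weighting of the first form. Give $\tau$ weight $1$, and let $F_n\subset\cO_\cC$ be generated by the monomials in $\tau,a_i,b_i$ of weight at least $n$. Then $\cI\subset F_m$. Every $\cO_T$-linear derivation is a multiple of $\partial/\partial\tau$, so it maps $F_n$ into $F_{n-1}$.

Let the second form have data $\tau',a_i',b_i'$ and generators $P,Q$, and put $\partial=\partial/\partial\tau'$. Then $\partial^{m-i}P$ and $\partial^{m-i}Q$ lie in $F_i$. Since $\partial^{m-1}P=m!\,\tau'$, we get $\tau'\in F_1$, and then $a_i',b_i'\in F_i$ by induction on $i$. Restricting to the section $\tau=0$ gives $a_i',b_i'\in J_i$. Thus the second weighting is contained in the first, and by symmetry they are equal.
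\end{proof}

\subsection{Families of nodal curves}\label{sec:nodal}
Consider a family of nodal curves over $T$ with a map to $V_5$ of degree $3$ on the fibers. Whether or not it is stable, it induces a morphism $T\to\cM$ sending each fiber to its stabilization. (Locally, add sections to make it stable and apply the forgetful morphisms of \cite[Section 3]{BM96}.) We shall build such families by repeating one operation.

\begin{lemma}\label{bubble}
Let $\cC\to T$ be a family of nodal curves over a smooth variety, and let $q$ be a smooth point of the fiber $\cC_o$, with a relative coordinate $\tau$ vanishing at $q$. Let $\cI$ be an ideal sheaf which near $q$ has the form
\[
\cI=\Bigl(\tau^m+\sum_{i=1}^m\epsilon^i\alpha_i\tau^{m-i},\ \sum_{i=1}^m\epsilon^i\beta_i\tau^{m-i}\Bigr),
\]
where $\epsilon,\alpha_i,\beta_i$ are functions on $T$ with $\epsilon(o)=0$ and $\epsilon\not\equiv0$. Then, near $o$, the blow-up $\cC'$ of $\cC$ along $\tau=\epsilon=0$ has the following properties.
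\begin{enumerate}
\item It is a family of nodal curves. The fiber $\cC'_o$ is $\cC_o$ together with a component $E\cong\PP^1$, with coordinate $s=\tau/\epsilon$, attached to $q$ at $s=\infty$.
\item The ideal $\cI\cO_{\cC'}$ is the product of an invertible ideal and a \emph{residual ideal}. The latter agrees with $\cI$ along $\cC'_o\setminus E$, is trivial at the new node, and along the rest of $E$ equals
\[
\Bigl(s^m+\sum_{i=1}^m\alpha_is^{m-i},\ \sum_{i=1}^m\beta_is^{m-i}\Bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Near $o$, the equation $\tau=0$ defines a section through $q$, and the center is its part over $\epsilon=0$. The blow-up has two charts. The chart $\tau=\epsilon s$ is smooth over $T$, and on it $\cI$ becomes $\epsilon^m$ times the displayed ideal. The chart $\tau s'=\epsilon$ is a flat deformation of a node. On it the generators of $\cI$ become $\tau^m(1+\sum\alpha_is'^{\,i})$ and $\tau^m\sum\beta_is'^{\,i}$, which generate $(\tau^m)$ near $s'=0$.
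\end{proof}

\section{Non-reduced cubic curves in $\bS(V_5,3)$}\label{sec:3}

\subsection{Lines in $\PP^4$ and pairs of polynomials}
The line spanned by $z,w\in V$ belongs to $V_5$ when $z\wedge w$ satisfies \eqref{V5}. Write this condition as $A(z)w=0$, where $A(z)$ is a $3\times5$ matrix of linear forms with $A(z)z=0$. If $A(z)$ has rank $3$, its kernel gives the only member $\phi(z)$ of $V_5$ passing through $z$. The Pl\"ucker coordinates of $\phi(z)$ are the $3\times3$ minors of $A(z)$, up to sign. Hence
\[
\phi:\PP^4\dashrightarrow V_5
\]
is given by cubic forms. Let $\cI$ be the pull-back of the ideal of these minors to the universal line over $G$. It is $\SL_2$-invariant. The \emph{base points} of a line $\ell$ are the zeros of $\cI$ on $\ell$, and the \emph{multiplicity} $m_z$ of a base point $z$ is the order of vanishing there.

Parameterize the lines $\ell\in B$ by
\[
z(t)=(1,\,t,\,u_2+v_2t,\,u_3+v_3t,\,u_4+v_4t),\qquad z(\infty)=(0,1,v_2,v_3,v_4),
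\]
so that the $u_i,v_i$ are coordinates on $B\cong\bbA^6$. Define $f$ and $g$ by
\begin{equation}\label{explicit}
\begin{split}
6f&=6t^3-9v_2t^2+(3v_3-9u_2)t+3u_3,\\
6g&=(2v_3+6u_2)t^2+(v_4+2u_3-9u_2v_2-3v_2v_3)t+(u_4-9u_2^2-3u_3v_2).
\end{split}
\end{equation}

\begin{lemma}\label{chart}
\leavevmode
\begin{enumerate}
\item The map $\ell\mapsto(f,g)$ is an isomorphism from $B$ onto the space of pairs of polynomials with $f$ a monic cubic and $\deg g\leq2$.
\item The point $z(\infty)$ is never a base point, and $\cI=(f,g)$ on $B\times\bbA^1_t$.
\item The members of $V_5$ through $z(t)$ are parameterized by the solutions $[\lambda_0:\lambda_1]\in\PP^1$ of $f(t)\lambda_1=g(t)\lambda_0$. For a base point $z$ they form a line $L_z\subset V_5$ with homogeneous coordinates $\lambda_0,\lambda_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The coefficients of $f$ and the first coefficient of $g$ are independent linear forms in $v_2,u_2,v_3,u_3$. The last two coefficients of $g$ then determine $v_4$ and $u_4$ polynomially. This proves (1).

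At $z=z(\infty)$, the three equations \eqref{V5} for $z\wedge w$ can be solved successively for $w_2,w_3,w_4$, so $A(z)$ has rank $3$. At $z=z(t)=(1,t,z_2,z_3,z_4)$, subtract a multiple of $z$ from $w$ to make $w_0=0$. The equations become
\[
w_3=3(tw_2-z_2w_1),\quad w_4=2(tw_3-z_3w_1),\quad tw_4-z_4w_1=3(z_2w_3-z_3w_2).
\]
Eliminating $w_3$ and $w_4$ leaves
\[
(6t^3-9tz_2+3z_3)\,w_2=(6t^2z_2+2tz_3+z_4-9z_2^2)\,w_1 .
\]
With $z_i=u_i+v_it$, $\lambda_0=w_1$ and $\lambda_1=w_2-v_2w_1$, this is $6f\lambda_1=6g\lambda_0$, which proves (3). These steps are invertible row and column operations on $A(z(t))$. They preserve the ideal of maximal minors, which is therefore $(f,g)$.
\end{proof}

Expanding $f$ and $g$ about the mean $c$ of the roots of $f$ gives \eqref{fg}. By item (1), the functions $c,a_2,a_3,b_1,b_2,b_3$ are coordinates on $B$. By Lemma \ref{borel} and item (2), every $\ell\in G$ satisfies $\sum m_z\leq3$, so it has at most one multiple base point. The map $\phi|_\ell$ extends to a morphism $\phi_\ell:\ell\to V_5$ of degree $3-\sum m_z$.

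\subsection{The Simpson compactification}
For $\ell=\PP(W)$, define the subscheme
\[
C_\ell=V_5\cap\PP(W\wedge V).
\]
Its points are the members of $V_5$ that meet $\ell$.

\begin{lemma}\label{support}
The support of $C_\ell$ is $\phi_\ell(\ell)\cup\bigcup L_z$, where $z$ runs over the base points of $\ell$. It is a curve of degree $3-\sum(m_z-1)$.
\end{lemma}
\begin{proof}
The first assertion follows from Lemma \ref{chart}(3). A line other than $\ell$ meets $\ell$ at most once. Hence the $L_z$ are distinct, and a non-constant $\phi_\ell$ is birational onto a curve different from all the $L_z$. If $\phi_\ell$ is constant, its value lies on each $L_z$. Adding the degrees gives the formula.
\end{proof}

\begin{proposition}[{cf.\ \cite[Proposition 2.46]{San14}, \cite[Proposition 3.1]{Chu19}}]\label{simpson}
The map $\ell\mapsto\cO_{C_\ell}$ is an isomorphism $G\cong\bS$. Under it, $\PsiI$ sends a line $\ell$ without base points to $[\phi_\ell]$.
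\end{proposition}
\begin{proof}
\emph{The map is a morphism.} In $\PP(W\wedge V)\cong\PP^6$, the Grassmannian is cut out by the maximal minors of a $2\times3$ matrix of linear forms. For $\ell_0$, this matrix is
\begin{equation}\label{matrix}
\begin{bmatrix}p_{02}&p_{03}&p_{04}\\ p_{12}&p_{13}&p_{14}\end{bmatrix}.
\end{equation}
Since $C_\ell$ is a curve, the equations \eqref{V5} must cut out a four-dimensional subspace $K_\ell$ of $W\wedge V$. The Hilbert--Burch theorem (\cite[Theorem 20.15]{Eis95}) then gives a resolution
\[
0\to\cO(-3)^{\oplus2}\to\cO(-2)^{\oplus3}\to\cO\to\cO_{C_\ell}\to0
\]
on $\PP(K_\ell)\cong\PP^3$. So $C_\ell$ is Cohen--Macaulay with Hilbert polynomial $3k+1$, and the $C_\ell$ form a flat family over $G$. Moreover, $\rH^1(\cO_{C_\ell})=0$ and $\rH^0(\cO_{C_\ell}(1))=K_\ell^*$. For a non-empty subscheme $C'\subset C_\ell$ it follows that $\rH^1(\cO_{C'})=0$ and $\chi(\cO_{C'})\geq1$. Thus every proper subsheaf of $\cO_{C_\ell}$ has $\chi\leq0$, and $\cO_{C_\ell}$ is stable. We obtain a morphism $G\to\cS$.

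\emph{Its image is $\bS$.} A general $\ell$ has no base points. For such a line, Lemma \ref{support} shows that $C_\ell$ is integral. It has genus $0$, so it is a smooth rational cubic and $\phi_\ell:\ell\to C_\ell$ is an isomorphism. Conversely, let $C\cong\PP^1$ be a smooth cubic in $V_5$. The tautological subbundle of $V\otimes\cO_C$ splits as $\cO\oplus\cO(-3)$ or $\cO(-1)\oplus\cO(-2)$. In either case the first summand lies in $W\otimes\cO_C$ for some two-dimensional $W$. Then $C\subset C_{\PP(W)}$, and equality holds because the Hilbert polynomials agree.

\emph{It has an inverse.} Put $e_{ij}=e_i\wedge e_j$. Then
\[
K_{\ell_0}=\langle e_{01},\ e_{02},\ 3e_{03}+e_{12},\ 2e_{04}+e_{13}\rangle .
\]
Suppose that $\xi=\sum\xi_{ij}e_{ij}$ satisfies $\xi\wedge K_{\ell_0}=0$. The four generators give in turn
\[
\xi_{23}=\xi_{24}=\xi_{34}=0,\quad \xi_{13}=\xi_{14}=0,\quad \xi_{04}=\xi_{03}+3\xi_{12}=0,\quad \xi_{12}=\xi_{02}=0 .
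\]
So $\xi\in\CC e_{01}$. By semicontinuity and Lemma \ref{borel},
\begin{equation}\label{inverse}
\{\xi\in\wedge^2V\mid\xi\wedge K_\ell=0\}=\wedge^2W\qquad\text{for every }\ell=\PP(W).
\end{equation}
Locally on $\bS$ there is a universal sheaf $\cF$ (\cite[Section 4.6]{HL10}). The surjections $\wedge^2V^*\otimes\rH^0(\cF_y)\to\rH^0(\cF_y(1))$, for $y\in\bS$, show that the $K_\ell$ form a subbundle of $\wedge^2V\otimes\cO_\bS$. Then \eqref{inverse} defines a line subbundle, and hence the inverse morphism $\bS\to G$.
\end{proof}

From now on we identify $\bS$ with $G$.

\subsection{Triple lines and pairs of lines}

\begin{proposition}\label{centers}
The locus $\bar\Theta_1$ (resp.\ $\bar\Theta_2$) consists of the lines with a base point of multiplicity $3$ (resp.\ at least $2$). In the chart $B$,
\begin{equation}\label{loci}
\begin{split}
\bar\Theta_1\cap B&=\{((t-c)^3,\,0)\mid c\in\CC\},\\
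\bar\Theta_2\cap B&=\{((t-r)^2(t-r'),\,b(t-r)^2)\mid r,r',b\in\CC\}.
\end{split}
\end{equation}
\end{proposition}
\begin{proof}
Let $D_m$ be the closed invariant set of lines with a base point of multiplicity at least $m$. By Lemma \ref{chart}, the right-hand sides of \eqref{loci} are $D_3\cap B$ and $D_2\cap B$. Hence $D_3$ is a smooth curve, and $D_2\setminus D_3$ is dense in $D_2$. By Lemma \ref{support}, the support of $C_\ell$ is a line exactly when $\ell\in D_3$, and a pair of lines exactly when $\ell\in D_2\setminus D_3$. So $\bar\Theta_2=D_2$ and $\bar\Theta_1\subset D_3$.

Each component of $D_3$ contains the orbit of $\ell_0$, by Lemma \ref{borel}. This orbit is a complete curve, so it is all of $D_3$. By \eqref{V5} and \eqref{matrix}, the ideal of $C_{\ell_0}$ in $\PP(K_{\ell_0})$ is
\[
(p_{02}p_{13}-3p_{12}^2,\ p_{12}p_{13},\ p_{13}^2).
\]
This is a triple line on a quadric cone. Thus $\bar\Theta_1=D_3$.
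\end{proof}

\begin{lemma}\label{local}
At a base point of $\ell$ of multiplicity $m\in\{2,3\}$, the ideal $\cI$ has a standard form of order $m$. Its coefficients $a_i,b_i$ cut out $\bar\Theta_1$ near $\ell$ if $m=3$, and $\bar\Theta_2$ if $m=2$.
\end{lemma}
\begin{proof}
We may assume that $\ell\in B$. For $m=3$, the standard form is \eqref{fg}.

Let $m=2$, with base point $t=r$. The automorphism $(f,g)\mapsto(f+g,g)$ of $B$ preserves $\cI$. Applying it if necessary, we may assume that at $\ell$ the polynomial $f$ vanishes to order exactly $2$ at $r$. Near $\ell$ we can then write
\[
f=f_1f_2,\qquad g=g_1f_2+g_2f_1,\qquad \deg g_i<\deg f_i,
\]
where $f_1,f_2$ are coprime and monic of degrees $2,1$. Because $f_1$ and $f_2$ are coprime, the map $(f_1,f_2,g_1,g_2)\mapsto(f,g)$ is \'etale. So the six free coefficients are local coordinates on $B$. At $\ell$ we have $f_1=(t-r)^2$ and $g_1=0$. Near the base point $f_2$ is a unit, so $\cI=(f_1,g_1)$. Expanding about the mean of the roots of $f_1$ gives the standard form $f_1=\tau^2+a_2$, $g_1=b_1\tau+b_2$. Finally, $f$ and $g$ have a common double root exactly when $f_1$ and $g_1$ do, that is, when $a_2=b_1=b_2=0$.
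\end{proof}

\begin{remark}
In the coordinates \eqref{fg}, the variety $\bar\Theta_2\cap B$ is the image of the injective map
\[
(c,r,b)\longmapsto(c,\,-3r^2,\,2r^3,\,b,\,-2br,\,br^2).
\]
This map is not an immersion along $r=b=0$. By Zariski's main theorem, $\bar\Theta_2$ is therefore not normal along $\bar\Theta_1$, although it is described as smooth in \cite[Proposition 3.6]{Chu19}. Theorem \ref{mainthm} is unaffected, since the strict transform of $\bar\Theta_2$ is smooth (Proposition \ref{second}).
\end{remark}

\section{Comparison between $\bM(V_5,3)$ and $\bS(V_5,3)$}\label{sec:4}

\subsection{The two weighted blow-ups}
By Lemmas \ref{local} and \ref{unique}, the standard forms of order $3$ glue to a weighting along $\bar\Theta_1$ with weights $(1,2,2,3,3)$. Let $\bM_4\to\bS$ be its weighted blow-up. The construction is $\SL_2$-equivariant, so it suffices to describe it over $B$.

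Let $T\cong\bbA^6$ be one of the five charts \eqref{wchart} over $B$. On it $a_i=\epsilon^i\hat a_i$ and $b_i=\epsilon^i\hat b_i$, and one of the $\hat a_i,\hat b_i$ equals $1$. The substitution $t=c+\epsilon s$ gives
\begin{equation}\label{hat}
(f,g)=\epsilon^3(\hat f,\hat g),\qquad \hat f=s^3+\hat a_2s+\hat a_3,\qquad \hat g=\hat b_1s^2+\hat b_2s+\hat b_3 .
\end{equation}
In particular, $\hat f$ and $\hat g$ never have a common triple root. Let $\hat\Theta\subset T$ be the closed subset where they have a common double root.

\begin{proposition}\label{second}
The strict transform $\Theta_2\subset\bM_4$ of $\bar\Theta_2$ is smooth and lies in the smooth locus of $\bM_4$. Its preimage in $T$ is $\hat\Theta$. The ideal $(\hat f,\hat g)$ has a standard form of order $2$ at every common double root, and these forms define a weighting along $\Theta_2$ with weights $(1,2,2)$.
\end{proposition}
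\begin{proof}
Where $\epsilon\neq0$, the map $T\to B$ is \'etale, $s$ is a coordinate on the line, and $(\hat f,\hat g)$ is the pull-back of $\cI$. There $\hat\Theta$ is the preimage of $\bar\Theta_2$, and Lemma \ref{local} provides standard forms whose coefficients cut it out. But $\hat f$ and $\hat g$ do not involve $\epsilon$. Translating $\epsilon$, we obtain such standard forms along $\epsilon=0$ as well, and we see that $\hat\Theta\cap\{\epsilon\neq0\}$ is dense in $\hat\Theta$. Hence $\hat\Theta$ is smooth and is the preimage of $\Theta_2$.

At a point of $\hat\Theta$ we have
\[
\hat f=s^3-3r^2s+2r^3,\qquad \hat g=b(s-r)^2,\qquad (r,b)\neq(0,0).
\]
So $\hat b_1\neq0$ or $\hat a_2\hat a_3\neq0$. In either case the stabilizer of the point in the group of the chart is trivial. Thus $T\to\bM_4$ is \'etale along $\hat\Theta$, which proves the first assertion.

The standard forms now give local weightings along $\Theta_2$. Off the exceptional divisor they are standard forms for $\cI$, so the weightings agree there by Lemma \ref{unique}. This part of $\Theta_2$ is dense, so they glue (Section \ref{sec:wb}).
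\end{proof}

Let $\bM_3\to\bM_4$ be the weighted blow-up defined by this weighting.

\subsection{The proof of Theorem \ref{mainthm}}

\begin{proof}[Proof of item (3)]
Each of the two centers lies in the smooth locus of the variety being blown up. By \eqref{wchart}, $\bM_3$ is therefore locally the quotient of a smooth variety by $\mu_d$, with $d\leq3$.
\end{proof}

\begin{proof}[Proof of item (2)]
Let $y\in\bM_3$. By symmetry we may assume that $y$ lies over $B$. Choose a chart $T$ of $\bM_4$ containing a point over the image of $y$. If this point is in $\hat\Theta$, choose a standard form for $(\hat f,\hat g)$ at the double root, and let $T'$ be a corresponding chart of the second blow-up containing a point $o$ over $y$. Otherwise let $T'=T$, and let $o$ be the chosen point.

In both cases $T'$ is smooth, and near $o$ a finite quotient of $T'$ is \'etale over the normal variety $\bM_3$. So it suffices to extend $\PsiI$ to a neighborhood of $o$ in $T'$. Pull back the universal line and the ideal $\cI$ to $T'$. We make $\cI$ invertible by applying Lemma \ref{bubble} with $m=3,2,1$, passing to the residual ideal each time.

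\emph{Triple base points.} If $\epsilon(o)=0$, apply the lemma with $m=3$ and $\tau=t-c$. If $\epsilon(o)\neq0$, then $s$ is already a coordinate on the line and we do nothing. By \eqref{hat}, in either case the remaining zeros over $o$ lie on the affine $s$-line, where the ideal is $(\hat f,\hat g)$. They have multiplicity at most $2$, and at most one of them is double.

\emph{Double base points.} If there is a double zero, then $T'$ is a chart of the second blow-up. By \eqref{wchart}, the chosen standard form pulls back to
\[
(\tau^2+\eta^2\alpha_2,\ \eta\beta_1\tau+\eta^2\beta_2),
\]
where $\eta$ is the exceptional coordinate, $\eta(o)=0$, and one of $\alpha_2,\beta_1,\beta_2$ equals $1$. Apply the lemma with $m=2$ and with $\eta$ in place of $\epsilon$. In the coordinate $s_1=\tau/\eta$ on the new component, the residual ideal is $(s_1^2+\alpha_2,\ \beta_1s_1+\beta_2)$. It has no double zero.

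\emph{Simple base points.} Every remaining zero over $o$ is simple and is a smooth point of the fiber. At such a point the ideal has two generators, and one of them is a relative coordinate $\tau$. Modulo $\tau$, the other is a function $e$ on $T'$. We have $e\not\equiv0$, because a general line has no base points. So the ideal is $(\tau,e)$, and the lemma with $m=1$ makes the residual ideal trivial there.

After shrinking $T'$, we have a family of nodal curves $\cC\to T'$ on which $\cI\cO_\cC$ is invertible, and whose general fiber is the original line $\ell$. The cubic forms defining $\phi$ therefore give a morphism $\cC\to V_5$ restricting to $\phi_\ell$ on the general fiber. By Section \ref{sec:nodal}, it induces a morphism $T'\to\cM$. By Proposition \ref{simpson}, this agrees with $\PsiI$ on a dense open subset, and so it takes values in $\bM$. Hence $\PsiI$ extends to a morphism $\widetilde\Psi^{\mathrm I}:\bM_3\to\bM$, which is birational because $\PsiI$ is.
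\end{proof}

\begin{proof}[Proof of item (1)]
The map $\bM_3\to\bS$ is an isomorphism over $\bS\setminus\bar\Theta_2$, so $\PsiI$ is regular there by item (2).

The undefined locus is closed and $\SL_2$-invariant. It therefore remains to show that it contains each point
\[
\ell=((t-r)^2(t-r'),\ b(t-r)^2),\qquad r\neq r',\quad b\neq0,
\]
of $\bar\Theta_2\cap B$. For $\beta\neq b$, consider the curve through $\ell$ given by
\[
f_\epsilon=((t-r)^2+\epsilon^2)(t-r'),\qquad g_\epsilon=b(t-r)^2+\beta\epsilon^2 .
\]
For small $\epsilon\neq0$ these polynomials are coprime. At $\epsilon=0$ the only base point is $z=z(r)$, and near it $\cI=((t-r)^2+\epsilon^2,\ \epsilon^2)$. By Lemma \ref{bubble}, the blow-up $t=r+\epsilon s$ makes $\cI$ invertible. By Lemma \ref{chart}(3), the new component maps to $L_z$ by
\[
\frac{\lambda_1}{\lambda_0}=\lim_{\epsilon\to0}\frac{g_\epsilon(r+\epsilon s)}{f_\epsilon(r+\epsilon s)}=\frac{bs^2+\beta}{(r-r')(s^2+1)} .
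\]
So the limit of $\PsiI$ along this curve consists of $\phi_\ell$, which has degree $1$, and a double cover of $L_z$ branched at $b/(r-r')$ and $\beta/(r-r')$. Different values of $\beta$ give different limits. Hence $\PsiI$ is undefined at $\ell$.
\end{proof}

\begin{thebibliography}{ATW24}

\bibitem[ATW24]{ATW24}
D.~Abramovich, M.~Temkin and J.~W{\l}odarczyk, \emph{Functorial embedded resolution via weighted blowings up}, Algebra Number Theory \textbf{18} (2024), 1557--1587.

\bibitem[BM96]{BM96}
K.~Behrend and Yu.~Manin, \emph{Stacks of stable maps and Gromov--Witten invariants}, Duke Math. J. \textbf{85} (1996), 1--60.

\bibitem[CHK12]{CHK12}
K.~Chung, J.~Hong and Y.-H.~Kiem, \emph{Compactified moduli spaces of rational curves in projective homogeneous varieties}, J. Math. Soc. Japan \textbf{64} (2012), 1211--1248.

\bibitem[CHL18]{CHL18}
K.~Chung, J.~Hong and S.~Lee, \emph{Geometry of moduli spaces of rational curves in linear sections of Grassmannian $Gr(2,5)$}, J. Pure Appl. Algebra \textbf{222} (2018), 868--888.

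\bibitem[Chu19]{Chu19}
K.~Chung, \emph{Desingularization of Kontsevich's compactification of twisted cubics in $V_5$}, arXiv:1902.01658.

\bibitem[CK11]{CK11}
K.~Chung and Y.-H.~Kiem, \emph{Hilbert scheme of rational cubic curves via stable maps}, Amer. J. Math. \textbf{133} (2011), 797--834.

\bibitem[CS16]{CS16}
I.~Cheltsov and C.~Shramov, \emph{Cremona groups and the icosahedron}, CRC Press, 2016.

\bibitem[Eis95]{Eis95}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Grad. Texts in Math. 150, Springer, 1995.

\bibitem[FP97]{FP97}
W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Algebraic geometry (Santa Cruz 1995), Proc. Sympos. Pure Math. 62, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem[HL10]{HL10}
D.~Huybrechts and M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

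\bibitem[KM10]{KM10}
Y.-H.~Kiem and H.-B.~Moon, \emph{Moduli space of stable maps to projective space via GIT}, Internat. J. Math. \textbf{21} (2010), 639--664.

\bibitem[MM07]{MM07}
A.~Musta\c{t}\u{a} and M.~A.~Musta\c{t}\u{a}, \emph{Intermediate moduli spaces of stable maps}, Invent. Math. \textbf{167} (2007), 47--90.

\bibitem[San14]{San14}
G.~Sanna, \emph{Rational curves and instantons on the Fano threefold $Y_5$}, Ph.D. thesis, 2014, arXiv:1411.7994.

\end{thebibliography}

\end{document}
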